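\documentclass[11pt,reqno]{article}
\usepackage{enumerate,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\newtheorem*{mainth}{Main Theorem}
\newtheorem*{maincor}{Corollary of the Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{prob}[theo]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Simple lengths of covers of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sunada's construction produces finite covers of a surface that have the same length spectrum for every hyperbolic metric on the base. It has remained open whether the lengths of the simple closed geodesics always tell two different covers apart, for a generic metric on the base.

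We prove that they do. In fact, every finite cover of a generic closed hyperbolic surface is determined, among all closed orientable hyperbolic surfaces, by the set of lengths of its simple closed geodesics. Multiplicities are not needed, and at most ten Fenchel--Nielsen coordinates of the base have to be generic. The proof writes a curve as a cyclic sequence of double cosets and inserts powers of simple curves into the sequence, following Chas's treatment of the Goldman bracket.

\medskip
{\footnotesize\noindent\emph{{\normalfont 2020} Mathematics Subject Classification.} Primary: 57K20, 32G15, 58J53.}
\end{abstract}

\section{Introduction}

Let $W$ be a closed orientable hyperbolic surface. Denote by $\LL(W)$ the set of lengths of its simple closed geodesics. Counted with multiplicity, these numbers form the \emph{simple length spectrum} of $W$. The spectrum of all closed geodesics determines a generic surface, by a theorem of Wolpert \cite{Wo}. It does not determine every surface: Sunada \cite{Su} constructed pairs of finite covers whose length spectra agree for every metric on the base. Whether the simple length spectrum determines every surface is a well known open question (see McShane and Parlier \cite{MP}).

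Baik, Choi and Kim \cite{BCK} proved that it determines the surfaces outside a meagre subset of Teichm\"uller space. For a recent treatment of Wolpert's theorem and its variations, see \cite{BLS}. Generic results of this kind say nothing about nontrivial covers, which themselves form a meagre set. Covers are, however, the first place to look for a counterexample. Maungchang \cite{Ma} showed that certain Sunada pairs generically have different simple length spectra. Aougab, Lahn, Loving and Miller \cite{ALLM} found such a pair over every closed base. They also characterized isomorphic covers by the curves that have simple elevations. These papers leave open the following problem.

\medskip
\noindent\emph{Do any two different finite covers of a closed surface have different simple length spectra, for a generic metric on the base?}
\medskip

The difficulty is that a length does not identify a curve. By Horowitz \cite{Ho} and Randol \cite{Ra}, there are arbitrarily large families of curves that have equal lengths in every hyperbolic metric. A curve that lifts to a simple curve only in the first cover might be compensated by another that does so only in the second.

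We solve this problem, and we do not need to assume that the second surface is a cover. To state the result, fix a closed oriented surface $S$ of genus at least two and a pair of pants $P\subset S$ with connected complement. Call its boundary curves $\alpha,\beta,\gamma$. In genus two, let $P'$ be the complementary pair of pants. In higher genus, choose a non-separating simple closed curve $\delta$ in $S\setminus P$, and a pair of pants $P'$ in the complement of $P$ bounded by $\gamma$, $\delta$ and a third curve. The boundary curves of $P$ and $P'$ are called \emph{distinguished}. There are three of them in genus two and five otherwise.

Complete the distinguished curves to a pants decomposition. Let $\T$ be either the Teichm\"uller space of $S$, or a subset obtained by freezing, at arbitrary values, some or all of the Fenchel--Nielsen coordinates of the curves that are not distinguished.

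\begin{mainth}
There is a countable union of proper real analytic subsets of $\T$ such that every $X\in\T$ outside it has the following property. If $X_1$ is any finite cover of $X$, and $Z$ is any closed orientable hyperbolic surface with $\LL(Z)=\LL(X_1)$, then $Z$ is isometric to $X_1$.
\end{mainth}

Covers are always connected and unbranched. The proof also identifies the covering maps, and this answers the problem.

\begin{maincor}
Let $S_1$ and $S_2$ be finite covers of $S$. Exactly one of the following holds.
\begin{enumerate}[(1)]
\item The covers are isomorphic, or $S$ has genus two and they become isomorphic after one of them is composed with the hyperelliptic involution.
\item For an open dense set of full measure of hyperbolic metrics on $S$, the lifted metrics have different sets of simple lengths.
\end{enumerate}
\end{maincor}

As far as we know, the Main Theorem with frozen coordinates is new even when $X_1=X$. The question for arbitrary surfaces remains open.

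Our method comes from the paper of Chas \cite{Ch} on the Goldman bracket. She splits the fundamental group along a simple curve and records a conjugacy class by a cyclic sequence of double cosets. The number of terms is the intersection number. The terms of the bracket arise by inserting the simple curve at the various places of the sequence, and they do not cancel. We use the same sequences and the same insertions, with traces in place of brackets. The argument has four steps.

\begin{enumerate}[(1)]
\item The trace of a curve is a sum, without cancellation, read from its sequence. Its behavior under twisting determines the double cosets up to finitely many choices, and the inserted powers up to bounded error.
\item In a cover one can twist along a single component of the preimage of a simple curve. This inserts a power at just one place of the sequence and keeps the curve simple. Two independent insertions turn equality of lengths into equality of isometries of the hyperbolic plane.
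\item These equalities put the fundamental group of $Z$ inside that of $X$.
\item A filling lamination then identifies the two covers.
\end{enumerate}

Other ingredients also have precedents. Extending a coincidence of spectra from one generic surface to a family is Wolpert's idea \cite{Wo}. Sequences of Dehn twists are used to study simple lengths in \cite{MP} and \cite{BCK}, and pinching is used to detect disjointness in \cite{BLS}. Formulas like (\ref{trace}) are classical, and top terms of trace polynomials are studied in \cite{MS}. Step (4) is a variant of the characterization of covers in \cite{ALLM}, for the restricted family of curves that step (2) controls.

Section \ref{sequences} describes the sequences. Section \ref{companions} shows that $Z$ deforms together with $X$, and Section \ref{insertion} carries out step (2). Section \ref{pants} contains the facts we need about pairs of pants. Steps (3) and (4) occupy Sections \ref{covering} and \ref{comparing}. Section \ref{sunada} treats Sunada's construction, and Section \ref{questions} lists some problems.

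\section{Cyclic sequences of bridges}\label{sequences}

In this section we put the normal form of \cite{Ch} in geometric terms and compute lengths from it. We use freely the collar lemma, Bers' theorem and Fenchel--Nielsen coordinates (see \cite{Bu}).

Let $W=\HH/G$ be a closed oriented hyperbolic surface and let $M$ be a union of disjoint simple closed geodesics. A \emph{bridge} is a directed geodesic arc that meets $M$ exactly at its endpoints, perpendicularly. Bridges represent the double cosets of the edge groups in the splitting of $G$ along $M$. Only finitely many bridges have length below a given bound.

Suppose that a closed geodesic, represented by $g\in G$, crosses $M$ exactly $N\ge1$ times. Its axis crosses consecutive lifts $L_i$, $i\in\Z$, of components of $M$, and $L_{i+N}=gL_i$. Direct each $L_i$ towards the left of the axis. The common perpendicular from $L_i$ to $L_{i+1}$ lifts a bridge $w_i$, whose length we call $r_i$. The \emph{slide} $x_i$ is the signed distance along $L_i$ from the end of the previous perpendicular to the start of the next one.

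The bridges $w_{i-1}$ and $w_i$ determine $x_i$ modulo the length of the component under $L_i$. Inserting a power of that component at the $i$-th place changes $x_i$ by a multiple of this length. It leaves the bridges and the other slides unchanged, because along the new broken path each line still separates its predecessor from its successor. Reversing the curve reverses the sequence and preserves the slides. We normalize the sign of Fenchel--Nielsen twists so that twisting by $t$ along a component adds $t$ to every slide on that component.

Let $I$ be the imaginary axis in the upper half plane, directed upwards, and set
$$
D(x)=\begin{pmatrix}e^{x/2}&0\\0&e^{-x/2}\end{pmatrix},\qquad
R(r)=\begin{pmatrix}\cosh\frac r2&\sinh\frac r2\\ \sinh\frac r2&\cosh\frac r2\end{pmatrix}.
$$

\begin{lem}\label{product}
After conjugation by an orientation preserving isometry, $L_1=I$ and
$$g=D(x_1)R(r_1)\cdots D(x_N)R(r_N).$$
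The product of the first $2j$ factors carries $I$ to $L_{j+1}$. The length $\ell$ of the geodesic satisfies
\begin{equation}\label{trace}
2\cosh\frac{\ell}{2}=\sum_{\varepsilon\in\{\pm1\}^N}e^{(\varepsilon_1x_1+\cdots+\varepsilon_Nx_N)/2}\prod_{i=1}^N k_i(\varepsilon),
\end{equation}
where $k_i(\varepsilon)$ is $\cosh(r_i/2)$ if $\varepsilon_i=\varepsilon_{i+1}$ and $\sinh(r_i/2)$ otherwise, with indices taken mod $N$.
\end{lem}

\begin{proof}
Place $L_1$ on $I$, with the end of the incoming perpendicular at $\sqrt{-1}$. The matrix $D(x)$ translates along $I$, and $R(r)$ translates to the right along the perpendicular to $I$ at $\sqrt{-1}$. The partial products therefore move this initial frame along the broken path, and the whole product moves it to its image under $g$. Expanding the trace gives (\ref{trace}).
\end{proof}

Every term of (\ref{trace}) is positive. This gives the first two parts of the next statement.

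\begin{cory}\label{nocancel}
\begin{enumerate}[(1)]
\item We have $\ell=\sum|x_i|+O(1)$, where the error is bounded in terms of the sequence of bridges.
\item Twist each component of $M$ by $t$ or by $-t$. Then $2\cosh(\ell/2)$ is a Laurent polynomial in $e^{t/2}$ with extreme degrees $N$ and $-N$. The product $\Pi$ of its two extreme coefficients does not depend on the slides, and
$$\prod\sinh^2(r_i/2)\le\Pi\le\prod\cosh^2(r_i/2).$$
\item If the geodesic is simple, then the difference of two slides on the same component of $M$ is bounded in terms of the sequence of bridges.
\end{enumerate}
\end{cory}

\begin{proof}
For (1), the sum (\ref{trace}) lies between two positive multiples of $e^{\sum|x_i|/2}$. For (2), each extreme degree comes from a single $\varepsilon$, and these two choices of $\varepsilon$ are opposite.

For (3), lift both crossings to the same line $L$, and direct the two lifts of the geodesic so that they cross $L$ in the same sense. The endpoints of each lift project orthogonally to $L$ within a bounded distance of the two ends of its slide. Suppose the first slide exceeds the second by a large amount. Translate the second lift along $L$ by a deck transformation, so that its initial endpoint projects after that of the first lift and its terminal endpoint projects before that of the first lift. The two lifts then cross, which is impossible.
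\end{proof}

\section{Companions of a generic surface}\label{companions}

We now specify the exceptional set of the Main Theorem. We then show that a surface whose simple lengths occur on a generic surface $X$ must follow the twists of $X$.

Each closed curve $y$ on $S$, primitive or not, has a real analytic length function $\ell_y$ on the connected manifold $\T$. Let $\RR$ be the ring generated by the functions $2\cosh(\ell_y/2)$. A point of $\T$ is \emph{generic} if no non-zero element of $\RR$ vanishes there. Since $\RR$ is countable, the other points form a countable union of proper analytic subsets. Until the end of Section \ref{comparing} we fix a generic point $X=\HH/\Gamma$.

\begin{defi}
A \emph{companion} of $X$ is a closed oriented hyperbolic surface $Z$ such that every element of $\LL(Z)$ is the length of a closed geodesic of $X$, not necessarily primitive.
\end{defi}

The surface $X$, its finite covers, and the surface $Z$ of the Main Theorem are companions.

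We will use the following fact twice. For a representation in $\mathrm{SL}_2$ of the fundamental group of a compact surface, every trace is an integer polynomial in the traces of simple closed curves. This follows by resolving self-intersections with the identity $\tr u\,\tr v=\tr uv+\tr uv^{-1}$.

\begin{lem}\label{deform}
Let $Z$ be a companion. There is a continuous map $F$ from $\T$ to the Teichm\"uller space of $Z$ such that $F(X)=Z$ and, for each closed curve $e$ on $Z$, the function $X'\mapsto2\cosh(\ell_e(F(X'))/2)$ belongs to $\RR$.
\end{lem}

\begin{proof}
Lift the holonomy of $Z$ to $\mathrm{SL}_2(\R)$. By the fact just recalled, the trace of each $u\in\pi_1(Z)$ equals $f_u(X)$ for some $f_u\in\RR$. Genericity makes $f_u$ unique. The set of $\mathrm{SL}_2(\mathbb C)$-characters is a closed algebraic set \cite{CS} defined over $\mathbb Q$. Its equations hold at $X$, so they hold on all of $\T$. Thus $u\mapsto f_u(X')$ is a real character for every $X'\in\T$.

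The set of $X'$ for which this character is discrete and faithful is open, by Weil's stability theorem \cite{We}. It is closed because bounding the lengths of a finite filling family of curves defines a compact subset of Teichm\"uller space. So it is all of $\T$. Finally, each $f_u$ has constant sign.
\end{proof}

From now on we regard $\ell_e$ as a function on $\T$ by means of $F$. Two closed geodesics, on the same companion or on different ones, are \emph{twins} if they have the same length. By Lemma \ref{deform} and genericity, \emph{twins have the same length function on $\T$}.

Let $\mu$ be a distinguished curve. Denote by $X_\epsilon\in\T$ the surface obtained from $X$ by changing the length of $\mu$ to $\epsilon$ and keeping the other coordinates. As $\epsilon\to0$, a fixed curve that does not cross $\mu$ keeps bounded length. Moreover, there is $\eta>0$ such that all closed geodesics of $X_\epsilon$, except the powers of $\mu$, have length at least $\eta$.

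\begin{lem}\label{twins}
The only twins of $\mu^k$ on $X$ are $\mu^{\pm k}$. Two twins on $X$ cross $\mu$ the same number of times.
\end{lem}

\begin{proof}
For the first statement let $\epsilon\to0$. For the second, twist along $\mu$ and apply Corollary \ref{nocancel}(2).
\end{proof}

A \emph{$\mu$-curve} of a companion is a simple closed geodesic that is a twin of a power of $\mu$. In a cover of $X$, the $\mu$-curves are the components of the preimage of $\mu$. In any companion, the $\mu$-curves for all distinguished $\mu$ are pairwise disjoint, since they can be made short simultaneously.

\begin{prop}\label{speed}
Each $\mu$-curve $c$ of a companion $Z$ has a \emph{speed} $\kappa_c\in\{1,-1\}$ with the following property. If $X'\in\T$ is twisted by $t$ along $\mu$, then $F(X')$ is twisted by $\kappa_ct$ along each $\mu$-curve $c$, and is otherwise unchanged.
\end{prop}

\begin{proof}
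Let $M$ be the union of the $\mu$-curves. We first show that twisting along $\mu$ does not change the metric on $Z$ cut along $M$.

The surface $F(X_\epsilon)$ has a pants decomposition with lengths bounded independently of $\epsilon$. For small $\epsilon$ it contains $M$, and its other curves have length at least $\eta$. Each of these other curves therefore has two transverse simple curves of bounded length, disjoint from the rest of the decomposition, whose lengths determine its twist parameter. We obtain a family of simple curves of bounded length whose lengths determine any marked metric on the cut surface. When $\epsilon$ is small enough, the collar lemma shows that their twins on $X$ do not cross $\mu$. Their length functions on $\T$ are then invariant under twisting along $\mu$, as required.

Hence $F(X')$ is twisted along each $c\subset M$ by a continuous amount $\tau(t)$, with $\tau(0)=0$. Choose a simple closed geodesic $e$ that crosses $c$ exactly $N\in\{1,2\}$ times and misses the rest of $M$. Let $e_j$ be its image under $j$ Dehn twists along $c$. By (\ref{trace}),
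$$2\cosh(\ell_{e_j}/2)=\sum_{k=-N}^{N}A_k\,e^{kj\ell_c/2}\,e^{k\tau(t)/2},\qquad A_{\pm N}>0,$$
where the $A_k$ do not depend on $j$ or $t$. Each left side is a Laurent polynomial in $e^{t/2}$, because $e_j$ has a twin on $X$. Inverting a Vandermonde matrix, we see that $e^{N\tau(t)/2}$ and its reciprocal are both Laurent polynomials. They are therefore monomials. So $\tau(t)=\kappa t$ with $N\kappa\in\Z$, and by continuity $\kappa$ does not depend on $X'$.

Let $y$ be a twin of $e$ on $X$, and suppose it crosses $\mu$ exactly $N'$ times. Comparing degrees gives $|\kappa|N=N'$. Also $N'>0$, since $\ell_e(X_\epsilon)\to\infty$. It remains to show that $N=N'$.

We claim that each bridge of $(Z,M)$ has length $r=2\log(1/\epsilon)+O(1)$ in $F(X_\epsilon)$. The lower bound is the collar lemma. If the bridge joins curves of lengths $k\epsilon$ and $k'\epsilon$, then their loop product along the bridge, suitably directed, has trace of absolute value
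$$2\cosh\frac{k\epsilon}2\cosh\frac{k'\epsilon}2+2\sinh\frac{k\epsilon}2\sinh\frac{k'\epsilon}2\cosh r.$$
This trace is a polynomial in the traces of simple curves of the cut surface. Their lengths are invariant under twisting, so their twins on $X$ do not cross $\mu$, and their traces stay bounded as $\epsilon\to0$. This proves the claim. The same estimate holds for the bridges of $(X,\mu)$.

By (\ref{trace}), the product of the two extreme coefficients at $X_\epsilon$ is comparable to $\epsilon^{-2N}$ for $e$ and to $\epsilon^{-2N'}$ for $y$. These products are equal, so $N=N'$.
\end{proof}

In a cover of $X$ all speeds are $1$. Reversing the orientation of a companion changes the sign of every speed. By Proposition \ref{speed} and Corollary \ref{nocancel}(2), twins on any two companions cross the $\mu$-curves the same total number of times.

\section{Inserting two simple curves}\label{insertion}

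This section contains the main step of the proof, Theorem \ref{two}. A single curve may have many twins. We show that the twins of a family obtained by two insertions reproduce its position in the hyperbolic plane.

\begin{defi}
Let $\mu\ne\nu$ be distinguished curves. A \emph{marker of type $(\mu,\nu)$} in a companion $W=\HH/G$ is a triple $(c,c',\xi)$. Here $c$ is a $\mu$-curve, $c'$ is a $\nu$-curve, and $\xi$ is a simple geodesic arc from $c$ to $c'$ that is perpendicular to both and meets them only at its endpoints.

A simple closed curve is \emph{admissible} if, after an isotopy, it contains $\xi$ and meets $c\cup c'$ only at the two endpoints of $\xi$, transversally.
\end{defi}

Fix a lift $\wt\xi$ of $\xi$, running from a line $L$ to a line $L'$. An admissible curve, lifted through $\wt\xi$ and directed like $\xi$, determines an \emph{admissible element} $g\in G$. Its axis crosses $L$, $L'$ and $gL$ in this order. Let $a$ and $a'$ generate the stabilizers of $L$ and $L'$, translating towards the left of $\wt\xi$. The elements
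$$g_{m,n}=(a')^n\,g\,a^m,\qquad m,n\ge1,$$
are obtained by Dehn twists along $c$ and $c'$, so they are admissible too.

\begin{theo}\label{two}
Let $g$ be admissible. Suppose that each $g_{m,n}$ has a twin $y_{m,n}$ on a companion $W'=\HH/G'$. Then there are $m,n$ and an isometry $h$ of $\HH$ such that the following hold.
\begin{enumerate}[(1)]
\item The element $hg_{m,n}h^{-1}$ lies in $G'$ and represents $y_{m,n}$, with one of its two directions.
\item The lines $hL$ and $hL'$ project to a $\mu$-curve $d$ and a $\nu$-curve $d'$ of $W'$.
\item The isometry $h$ preserves orientation if and only if $\kappa_c=\kappa_d$.
\item If all the $y_{m,n}$ are simple, then $d$, $d'$ and the projection of $h\wt\xi$ form a marker, and $hg_{m,n}h^{-1}$ is admissible for it.
\end{enumerate}
\end{theo}

\begin{proof}
In both surfaces take for $M$ the union of the $\mu$-curves and the $\nu$-curves. All bounds below are independent of $m$ and $n$. By Lemma \ref{product} we may assume that $L=I$, that $L'=uI$, and that
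$$g_{m,n}=u\,D(n\ell_{c'})\,v\,D(m\ell_c),$$
where $u,v\in\mathrm{SL}_2(\R)$ are fixed matrices with positive entries.

\emph{The bridges of the twins.} All the $g_{m,n}$ have the same bridges. So they have the same invariants $N$ and $\Pi$ of Corollary \ref{nocancel}(2), for simultaneous twisting along $\mu$ and $\nu$. By Proposition \ref{speed}, their twins have these invariants too. Since lengths of bridges are bounded below, the $N$ bridges of $y_{m,n}$ have bounded length. Thus only finitely many sequences of bridges occur.

\emph{The slides of the twins.} Twist $X$ by $s$ along $\mu$ and by $t$ along $\nu$. By Corollary \ref{nocancel}(1), the length of $g_{m,n}$ becomes
$$\sum_i|s-s_i|+\sum_j|t-t_j|+O(1).$$
Here the $s_i$ are the numbers $-\kappa x$, where $x$ runs over the slides on $\mu$-curves and $\kappa$ is the corresponding speed. The $t_j$ are defined likewise. There is a similar expression for $y_{m,n}$, with numbers $s_i'$ and $t_j'$. Comparing growth shows that corresponding sums have equally many terms.

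Arrange each list in increasing order. The function $\sum|s-s_i|-\sum|s-s_i'|$ has bounded oscillation. Between $s_i$ and $s_i'$ its slope has constant sign and absolute value at least $2$. Hence $s_i-s_i'$ is bounded, and so is $t_j-t_j'$.

It follows that, for large $m$ and $n$, all slides of $y_{m,n}$ are bounded except two. One lies on a $\mu$-curve $d$ and equals $\sigma m\ell_c+O(1)$, where $\sigma=\kappa_c\kappa_d$. The other lies on a $\nu$-curve $d'$ and equals $\sigma'n\ell_{c'}+O(1)$, where $\sigma'=\kappa_{c'}\kappa_{d'}$. The bridges determine the slides modulo $\ell_\mu$ or $\ell_\nu$, and we have $\ell_c\in\ell_\mu\Z$ and $\ell_{c'}\in\ell_\nu\Z$. So the bounded slides and the two errors take finitely many values.

By Lemma \ref{product}, after an orientation preserving change of coordinates, $y_{m,n}$ is represented by
\begin{equation}\label{twinform}
u'\,D(\sigma'n\ell_{c'})\,v'\,D(\sigma m\ell_c),
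\end{equation}
with $I$ over $d$ and $u'I$ over $d'$. The matrices $u',v'$ have positive entries, and $(u',v',\sigma,\sigma')$ ranges over a finite set.

\emph{Comparison of the matrices.} Every finite coloring of a quadrant of $\Z^2$ has a rectangle whose four corners have the same color. Choose such a rectangle for $(u',v',\sigma,\sigma')$, with $m$ and $n$ large. The two functions
$$\tr\big(uD(y)vD(x)\big)\quad\text{and}\quad\tr\big(u'D(\sigma'y)v'D(\sigma x)\big)$$
are linear combinations of the four functions $e^{(\pm x\pm y)/2}$. They agree at the corners of a rectangle, so they are equal. The coefficients of the first are the products $u_{ij}v_{ji}$.

Put $p=u_{11}u_{22}$ and $q=v_{11}v_{22}$, and define $p',q'$ likewise. All four numbers exceed $1$. The two coefficients with $i=j$ have product $pq$, and the other two have the smaller product $(p-1)(q-1)$. If $\sigma\ne\sigma'$, the second function would give the opposite inequality. So $\sigma=\sigma'$. If both are $-1$, change coordinates by the reflection $z\mapsto1/\bar z$. It preserves $I$, inverts each $D(x)$ and preserves positivity of entries. We may now assume that $\sigma=\sigma'=1$, and then
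\begin{equation}\label{entries}
u_{ij}v_{ji}=u'_{ij}v'_{ji}\qquad\text{for all }i,j.
\end{equation}
In particular $pq=p'q'$ and $p+q=p'+q'$, so $\{p,q\}=\{p',q'\}$.

Reversing the direction of $y_{m,n}$ reverses its sequence. Since $D$ and $R$ are symmetric, this replaces $(u',v')$ in (\ref{twinform}) by $(v'^{\,T},u'^{\,T})$. It preserves (\ref{entries}) and exchanges $p'$ with $q'$. We may therefore assume that $p=p'$.

Two positive matrices of determinant one with the same product of diagonal entries satisfy $u'=D(\theta)uD(\theta')$ for some real $\theta,\theta'$. By (\ref{entries}), $v'=D(-\theta')vD(-\theta)$. So $D(\theta)$ conjugates $g_{m,n}$ to (\ref{twinform}), preserves $I$, and carries $uI$ to $u'I$. Undoing the changes of coordinates gives $h$ and proves (1), (2) and (3).

Finally, suppose that $y_{m,n}$ is simple. Exactly one of its slides on $d$ is large. By Corollary \ref{nocancel}(3), it crosses $d$ only once. The same holds for $d'$. The projection of $h\wt\xi$ is the perpendicular representative of an embedded arc of $y_{m,n}$ between these two crossings. It is therefore simple and meets $d\cup d'$ only at its endpoints. This proves (4).
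\end{proof}

\section{Some results on pairs of pants}\label{pants}

Here we show that, for suitable markers, the isometry of Theorem \ref{two} normalizes $\Gamma$. We deduce that a marker determines a local isometry to $X$ on the complement of one curve.

Let $(c,c',\xi)$ be a marker in $W=\HH/G$ that has an admissible curve. A regular neighborhood of $c\cup\xi\cup c'$ determines a pair of pants $Q$ with geodesic boundary $c,c',z$. We call $z$ the \emph{waist} of the marker. It is essential because $c$ and $c'$ are not isotopic. It differs from $c$ and $c'$ because admissible curves miss it.

Let $Y$ be the component of the complement of $Q$ that contains the remaining arc of an admissible curve. Let $\wt Y$ be the lift of $Y$ adjacent to $L'$ on the side away from $L$, and write $\pi_1(Y)$ for its stabilizer. Let $W_0$ be the component of $W$ cut along $z$ that contains $Q$. Write $\pi_1(W_0)$ for the stabilizer of its lift containing $\wt\xi$.

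If $c\cup c'$ does not separate $W$, then admissible curves exist, $Y$ is the whole complement of $Q$, and $z$ does not separate.

\begin{lem}\label{generate}
The group $\pi_1(W_0)$ is generated by $\pi_1(Y)$ and any one admissible element. It is also generated by the set of all admissible elements.
\end{lem}

\begin{proof}
The surface $W_0$ deformation retracts to $Y\cup\xi$, which gives the first statement. Let $g$ be admissible and let $\omega$ be its arc in $Y$. The surface $Y$ cut along $\omega$ is connected. Its fundamental group is generated by simple loops $x$ based at a point of one copy of $\omega$. Together with $a'$, these loops generate $\pi_1(Y)$. Splicing $x$ into $\omega$, in one of its two directions, gives an embedded arc. So $xg$ or $x^{-1}g$ is admissible. Since $a'g$ is admissible too, the second statement follows.
\end{proof}

A \emph{seam} is a simple geodesic arc in $P$ or $P'$, regarded as subsurfaces of $X$, that joins two different boundary curves perpendicularly. These two curves are independent in homology. A marker is \emph{modelled on} the seam $\zeta$ from $\mu$ to $\nu$ if it has type $(\mu,\nu)$ and its arc has the same length as $\zeta$.

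Set $\widehat\Gamma=\Gamma$ if $S$ has genus at least three. In genus two, let $\widehat\Gamma$ be generated by $\Gamma$ and a lift of the hyperelliptic involution. In both cases $\widehat\Gamma$ normalizes $\Gamma$.

\begin{lem}\label{rigid}
Let a lift of the seam from $\mu$ to $\nu$ run from $L$ to $L'$. If an orientation preserving isometry $h$ carries $L$ to a lift of $\mu$ and $L'$ to a lift of $\nu$, then $h\in\widehat\Gamma$.
\end{lem}

\begin{proof}
We write the proof for the seam from $\alpha$ to $\beta$ in $P$; the other cases are identical. The stabilizers of $L$ and $L'$ generate $\pi_1(P)$, and $h$ conjugates both of them into $\Gamma$. So $h$ induces a local isometry $j\colon P\to X$. It sends every closed geodesic to a twin.

By Lemma \ref{twins}, $j$ maps the boundary curves to $\alpha,\beta,\gamma$ with degree one, and no axis of $h\pi_1(P)h^{-1}$ crosses a lift of these curves. Any line that meets the interior of the convex hull of this group crosses one of its axes. Hence $j$ maps the interior of $P$ into the complement of $\alpha\cup\beta\cup\gamma$.

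Thus $j$ is a covering of a component of $X$ cut along these three curves, and its degree is one. The component is $P$, or possibly $P'$ in genus two. In the latter case compose $j$ with the hyperelliptic involution, which preserves the three curves and exchanges $P$ with $P'$. An orientation preserving isometry of $P$ that preserves each boundary curve is the identity. The lemma follows.
\end{proof}

\begin{prop}\label{immersion}
Let $(c,c',\xi)$ be a marker in a companion $W$, modelled on a seam $\zeta$. Suppose that it has an admissible curve and that $\kappa_c=1$. Then $c\cup c'$ does not separate $W$. Moreover, there is an orientation preserving local isometry from $W$ cut along the waist to $X$ that carries $\xi$ to $\zeta$.
\end{prop}

\begin{proof}
Conjugate $G$ by an orientation preserving isometry so that $\wt\xi$ is a lift of $\zeta$. Then $a,a'\in\Gamma$, because they translate along lifts of $\mu$ and $\nu$ by multiples of $\ell_\mu$ and $\ell_\nu$.

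Let $g$ be admissible. Each $g_{m,n}$ represents a simple curve, so it has a twin on $X$. Theorem \ref{two} gives an orientation preserving $h$ with $hg_{m,n}h^{-1}\in\Gamma$ for some $m,n$. By Lemma \ref{rigid}, $h\in\widehat\Gamma$. Hence $g_{m,n}\in\Gamma$, and so $g\in\Gamma$. By Lemma \ref{generate}, $\pi_1(W_0)\subset\Gamma$. This inclusion defines a local isometry $W_0\to X$ carrying $\xi$ to $\zeta$.

If $c\cup c'$ separated $W$, it would be the whole boundary of $Y\subset W_0$. Then non-zero multiples of $\mu$ and $\nu$ would be homologous in $X$, which is false. So the waist does not separate, and $W_0$ is the whole cut surface.
\end{proof}

\section{Construction of the covering map}\label{covering}

We apply Proposition \ref{immersion} to two markers and glue the resulting maps.

\begin{theo}\label{covers}
Let $X_1$ be a finite cover of $X$, and let $Z$ be a closed orientable hyperbolic surface with $\LL(Z)=\LL(X_1)$. Then $Z$ is a finite cover of $X$.
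\end{theo}

\begin{proof}
Direct $\alpha,\beta,\gamma$ as the boundary of $P$, so that $\alpha+\beta+\gamma=0$ in homology.

\emph{The first marker.} Lift the seam of $P$ from $\alpha$ to $\beta$ to $X_1$. With the $\alpha$-curve and the $\beta$-curve through its endpoints, the lift forms a marker. These two curves are independent in homology, so the marker has an admissible curve. By Theorem \ref{two}(4), $Z$ has a marker $(c,c',\xi)$ that is modelled on the same seam and has an admissible curve.

Orient $Z$ so that $\kappa_c=1$. Let $z$ be the waist of this marker and $Q$ its pair of pants. Proposition \ref{immersion} gives a local isometry $f\colon Z_0\to X$, where $Z_0$ is $Z$ cut along $z$. Call the boundary curves $z^-$ and $z^+$, with $z^-\subset Q$.

The map $f$ sends $Q$ into $P$. It sends $z^-$, suitably directed, to the loop product $\alpha^k\beta^l$ along the seam, where $k,l\ge1$. The image of $z^+$ is a twin of this curve. By Lemma \ref{twins}, neither image crosses a distinguished curve. So the preimage of a distinguished curve $\mu$ consists of simple closed geodesics, and these are $\mu$-curves.

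Every $\mu$-curve in the interior of $Z_0$ has speed $1$. Indeed, each closed geodesic of $Z_0$ is a twin of its image under $f$. When $X$ is twisted by $t$ along $\mu$, the lengths in $Z_0$ therefore change as they do under the twist by $t$ along $f^{-1}(\mu)$. These lengths determine the marked metric on $Z_0$, and hence the twists along its interior curves.

\emph{A piece on which $f$ is a covering.} Cut $Z_0$ along $f^{-1}(\alpha\cup\beta\cup\gamma)$. Each piece maps to $P$ or to the complement of $P$. The map is a covering whenever the whole boundary of the piece maps to $\alpha\cup\beta\cup\gamma$. We claim that this happens for at least one piece.

If $z$ is a $\gamma$-curve, it happens for every piece. Otherwise, note that $Z$ has a $\gamma$-curve, because $X_1$ has one. This curve does not cross $z$, whose twin $\alpha^k\beta^l$ does not cross $\gamma$. So it lies in the interior of $Z_0$, and $f$ maps it onto $\gamma$ by Lemma \ref{twins}. The pieces on its two sides are different, since they map to different sides of $\gamma$. Neither is the piece $Q$, whose boundary is $c\cup c'\cup z^-$. At most one contains $z^+$. The claim follows. Call such a piece $E$.

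\emph{The second marker.} Choose a seam $\zeta_1$ in the surface covered by $E$, as follows.
\begin{enumerate}[(i)]
\item If $E$ covers a pair of pants, take its seam from $\alpha$ to $\gamma$ when $k\ge l$, and its seam from $\beta$ to $\gamma$ when $k<l$.
\item Otherwise $S$ has genus at least three and $E$ covers the complement of $P$. Take the seam of $P'$ from $\delta$ to $\gamma$.
\end{enumerate}
A lift of $\zeta_1$ to $E$ gives a marker $(c_1,c_1',\xi_1)$ in $Z$, modelled on $\zeta_1$. The curve $c_1$ is not $z$, because $\alpha^k\beta^l$ is not a power of $\alpha$, $\beta$ or $\delta$. So $c_1$ has speed $1$.

The classes of $c_1$ and $c_1'$ have independent images under $f_*$, and $H_1(Z_0)$ injects into $H_1(Z)$. Hence $c_1\cup c_1'$ does not separate $Z$, and the marker has an admissible curve. Its waist $z_1$ lies in $E$, so it does not cross $z$. Proposition \ref{immersion} gives a local isometry $f_1\colon Z\setminus z_1\to X$ that agrees with $f$ near the interior of $\xi_1$.

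We check that the class of $z_1$ in $H_1(Z_0)$ is neither $0$ nor $\pm[z^-]$. We have $f_*[z^-]=\pm(k\alpha+l\beta)$. In case (ii), $f_*[z_1]$ has a non-zero coefficient on $\delta$, and $\alpha,\beta,\delta$ are independent. In case (i) with $k\ge l$, there are $k_1,l_1\ge1$ such that
$$\pm f_*[z_1]=k_1\alpha+l_1\gamma=(k_1-l_1)\alpha-l_1\beta.$$
This class is not zero. It equals $\pm(k\alpha+l\beta)$ only if $l_1=l$ and $k_1=l-k$, which is impossible. The case $k<l$ is symmetric.

Consequently $z$ and $z_1$ are disjoint and $Z\setminus(z\cup z_1)$ is connected. The local isometries $f$ and $f_1$ agree on an open subset of it, and hence on all of it. Together they define a local isometry from the closed surface $Z$ to $X$. Such a map is a finite covering.
\end{proof}

\section{Comparison of two covers}\label{comparing}

In this section we finish the proof of the Main Theorem. We use the following standard facts about the attracting geodesic lamination $\lambda$ of a pseudo-Anosov map $\psi$ of a compact surface $Y$ with geodesic boundary (see \cite{CB} and \cite{FLP}).

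The lamination is minimal, and so is its preimage in any finite cover. A transversal that meets it crosses uncountably many leaves. Its complementary regions are ideal polygons, and one crown around each boundary curve. In the universal cover, at most two leaves share an endpoint. Finally, for an essential simple arc $\omega$, every Hausdorff limit of the perpendicular representatives of the arcs $\psi^j(\omega)$ contains $\lambda$.

\begin{theo}\label{same}
Let $X_1=\HH/\Gamma_1$ and $X_2=\HH/\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ have finite index in $\Gamma$. If $\LL(X_1)=\LL(X_2)$, then $\Gamma_1$ and $\Gamma_2$ are conjugate in $\widehat\Gamma$.
\end{theo}

\begin{proof}
Assume that the genus of $X_1$ is at least that of $X_2$. If it is two, both covers are trivial. So assume that it is at least three.

Let $\wt\xi$, running from $L$ to $L'$, be a lift of the seam of $P$ from $\alpha$ to $\beta$. It defines a marker in every finite cover of $X$, and the union of the two curves of this marker does not separate. Let $Y_1$ and $\wt Y_1$ be the associated surfaces for $X_1$, as in Section \ref{pants}. Then $Y_1$ has positive genus and three boundary curves. These project to $\alpha^k$, $\beta^l$ and $\alpha^k\beta^l$ for some $k,l\ge1$.

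The element $\alpha^k\beta^l$ is not a proper power in the free group $\pi_1(P)$. Since its geodesic lies in $P$, it is not a proper power in $\Gamma$ either. It follows that
\begin{equation}\label{stab}
\text{the stabilizer of }\wt Y_1\text{ in }\Gamma\text{ is }\pi_1(Y_1).
\end{equation}
Indeed, $Y_1$ covers the quotient of $\wt Y_1$ by this stabilizer. Its three boundary curves have different images, and the third maps with degree one. So the covering has degree one.

\emph{Common admissible elements.} Choose a pseudo-Anosov map $\psi$ of $Y_1$ that fixes its boundary, and a simple arc $\omega$ in $Y_1$ joining the two curves of the marker. Each $\psi^j(\omega)$ completes the arc of the marker to an admissible curve. Apply Theorem \ref{two} to these curves, with simple twins on $X_2$. All speeds are $1$, so Lemma \ref{rigid} shows that the resulting isometries $h_j$ lie in $\widehat\Gamma$.

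The group $\Gamma_2$ has finitely many conjugates in $\widehat\Gamma$, all contained in $\Gamma$. Pass to a subsequence on which $h_j^{-1}\Gamma_2h_j$ is constant, and replace $\Gamma_2$ by this conjugate. Define $Y_2$ and $\wt Y_2$ from $\wt\xi$ and $\Gamma_2$.

We now have elements $g_j\in\Gamma_1\cap\Gamma_2$ that are admissible for both covers. Let $\wt\omega_j$ be the common perpendicular from $L'$ to $g_jL$. It projects to the perpendicular representative of $\psi^j(\omega)$ in $Y_1$. It also projects to a simple arc in $Y_2$.

\emph{The surfaces $Y_1$ and $Y_2$ coincide.} Put $H=\pi_1(Y_1)\cap\Gamma_2$, a subgroup of finite index in $\pi_1(Y_1)$. Let $\wt\lambda\subset\wt Y_1$ be the preimage of the attracting lamination. Pass to a subsequence so that the images of the $\wt\omega_j$ in $\wt Y_1/H$ converge. The limit contains $\wt\lambda/H$, by minimality. Thus every leaf of $\wt\lambda$ is a limit of $H$-translates of the $\wt\omega_j$. Crossing is an open condition and $H\subset\Gamma_2$. Hence no leaf of $\wt\lambda$ crosses a $\Gamma_2$-translate of a leaf, or a lift of $\partial Y_2$.

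We observe that an axis of $\Gamma$ that meets the interior of $\wt Y_1$ must cross $\wt\lambda$. Otherwise one of its rays would stay in a complementary region. It would then be asymptotic to a leaf or to a boundary line. The first is impossible because no leaf spirals to a closed geodesic, and the second is impossible because $\Gamma$ is discrete. Applied to the lifts of $\partial Y_2$, this observation gives $\wt Y_1\subset\wt Y_2$.

Next, let $x\in\Gamma_2$. No boundary line of $x\wt Y_1$ crosses $\wt\lambda$. Otherwise uncountably many leaves would enter $x\wt Y_1$ through this line without crossing $x\wt\lambda$. Each would end at one of the countably many ideal vertices of a lifted crown, whereas at most two leaves share an endpoint. By the observation, the boundary of $x\wt Y_1$ misses the interior of $\wt Y_1$. The same holds for $x^{-1}$. So $x\wt Y_1$ and $\wt Y_1$ are equal or have disjoint interiors.

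By (\ref{stab}), the interior of $\wt Y_1/H$ therefore embeds in $Y_2$. But
$$\operatorname{area}(Y_2)=\operatorname{area}(X_2)-2\pi\le\operatorname{area}(X_1)-2\pi=\operatorname{area}(Y_1).$$
Hence $H=\pi_1(Y_1)$, and the image has full area. Both surfaces have three boundary curves, so no boundary curves are glued together. We conclude that $\wt Y_1=\wt Y_2$ and $\pi_1(Y_1)=\pi_1(Y_2)$.

\emph{The gluing along the waist.} Let $K$ be generated by $\pi_1(Y_1)$ and one of the $g_j$. By Lemma \ref{generate}, the convex core of $\HH/K$ is $X_i$ cut along its waist, for both $i=1$ and $i=2$. Choose lifts $B^-$ and $B^+$ of its two boundary curves. Then $\Gamma_i$ is generated by $K$ and an element $t_i$ that carries $B^-$ to $B^+$. The element $t_1^{-1}t_2\in\Gamma$ preserves $B^-$. Since $\alpha^k\beta^l$ is not a proper power, the stabilizer of $B^-$ in $\Gamma$ lies in $K$. So $\Gamma_1=\Gamma_2$.
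\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $X$ be generic. By Theorem \ref{covers}, $Z$ is a finite cover of $X$. By Theorem \ref{same}, the groups of $Z$ and $X_1$ are conjugate by an isometry of $\HH$.
\end{proof}

\section{Application: Sunada's construction}\label{sunada}

We now fix two covers and let the metric on the base vary.

\begin{proof}[Proof of the Corollary of the Main Theorem]
In case (1) the lifted metrics are always isometric, so (2) fails. Suppose that (1) fails, and take $\T$ to be the whole Teichm\"uller space. By Theorem \ref{same}, the set of metrics for which the two sets of simple lengths agree contains no generic point. So it has measure zero.

This set is also closed. Indeed, take a convergent sequence in it and a simple curve on one cover. For each metric of the sequence, some simple curve on the other cover has the same length. These matching curves have bounded length in the limit metric, so one of them occurs infinitely often. It still matches in the limit. The complement of a closed set of measure zero is open and dense, which proves (2).
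\end{proof}

\begin{ex}
Let $\pi_1(S)$ map onto a finite group $A$. Let $A_1$ and $A_2$ be non-conjugate subgroups that meet each conjugacy class of $A$ in the same number of elements. For instance, take the stabilizers of a point and of a line in $\mathrm{GL}_3(\mathbb F_2)$. By \cite{Su}, the two corresponding covers have the same length spectrum for every metric on $S$.

If $S$ has genus at least three, the Corollary shows that their simple length spectra differ on an open dense set of metrics. This holds for every such triple $(A,A_1,A_2)$ and every surjection. Moreover, for a generic metric each of the two covers is determined by its set of simple lengths, although neither is determined by its full length spectrum with multiplicities.
\end{ex}

\section{Questions and open problems}\label{questions}

\begin{prob}
Our argument starts by deforming $X$, so it gives no information about a surface whose traces are all algebraic numbers. Is there a pair of non-isometric arithmetic surfaces with the same set of simple lengths?
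\end{prob}

\begin{prob}
Sunada's construction is also applied to orbifolds of genus zero or one. These do not have two disjoint curves that are independent in homology, which our markers require. Does the Main Theorem extend to every orbifold whose Teichm\"uller space has positive dimension?
\end{prob}

\begin{prob}
We vary the lengths of the distinguished curves only in Section \ref{companions}, to identify their twins and to compute speeds. Is it enough to assume that the twist parameters are generic?
\end{prob}

\end{document}
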